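\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\ball}{\mathcal B}
\newcommand{\ann}{\mathcal A}
\newcommand{\Hh}{\mathcal H^h}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbf Q}
\newcommand{\prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inn}{\mathrm{in}}

\begin{document}

\title[Double points on the Brownian frontier]
{The exact Hausdorff measure of the double points on the Brownian frontier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kiefer and M\"orters proved that the double points on the frontier of a planar Brownian motion have dimension $d=(\sqrt{97}+1)/24$. We show that the exact Hausdorff gauge of this set is $r^d(\log\log\frac1r)^{1-d/2}$, and that the associated Hausdorff measure is a deterministic multiple of the Minkowski content.
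\end{abstract}

\maketitle

\noindent{\it MSC 2020}: Primary 60J65; Secondary 60G17, 28A78.\\
{\it Keywords:} Brownian frontier, double points, exact Hausdorff measure, Minkowski content, disconnection exponent.

\section{Introduction and statement of the results}

Run a planar Brownian motion $(W_s\colon 0\le s\le\tau)$ from the origin until it leaves the unit disc $\D$. Write $U$ for the unbounded component of $\C\setminus W[0,\tau]$, so that $\partial U$ is the \emph{frontier} of the path. This paper is about the size of
$$E=\big\{y\in\partial U\colon y=W_s=W_t\mbox{ for some }0\le s<t\le\tau\big\}.$$

The frontier has dimension $4/3$, by the work of Lawler \cite{La96} and of Lawler, Schramm and Werner \cite{LSW01,LSWa}, and Burdzy and Werner \cite{BW96} showed that it carries no triple points. Kiefer and M\"orters \cite{KM} proved that, almost surely,
$$\dim E=d:=\frac{\sqrt{97}+1}{24}.$$
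Gao, Li and Qian \cite{GLQ} later found the corresponding dimensions for boundaries of loop-soup clusters, and several borderline sets of dimension zero were shown to be empty in \cite{GLLQ}.

For some related sets much more than the dimension is known. Le Gall \cite{LG} found the exact Hausdorff gauge of the set of all double points of the path. Minkowski contents exist for the cut points \cite{HLLS} and for the frontier, see \cite{GLLLS}. Very recently, the exact gauge of an SLE curve of dimension $\gamma<2$ was identified in \cite{OAI} as $r^\gamma(\log\log\frac1r)^{1-\gamma/2}$, and Zhan \cite{Zh} showed that the resulting measure is a multiple of the Minkowski content. Although the frontier is a form of SLE$_{8/3}$, these two results do not apply to $E$, whose definition involves the path behind the frontier. To our knowledge, neither the gauge of $E$ nor the existence of its Minkowski content has been established before.

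Let $\Hh$ be the Hausdorff measure whose gauge is given, for small $r$, by
$$h(r)=r^d\Big(\log\log\frac1r\Big)^{1-d/2}
=r^{\frac{\sqrt{97}+1}{24}}\Big(\log\log\frac1r\Big)^{\frac{47-\sqrt{97}}{48}}.$$
We sort double points by the size of the loop between the two visits, and put
$$E_\delta=\Big\{y\in\partial U\colon y=W_s=W_t\mbox{ and }\max_{s\le v\le t}|W_v-y|\ge\delta
\mbox{ for some }0\le s<t\le\tau\Big\}.$$
These sets are compact and increase to $E$ as $\delta\downarrow0$.

\begin{theorem}\label{gauge}
Almost surely,
\begin{itemize}
\item[(a)] $\Hh(E_\delta)<\infty$ for every $\delta>0$;
\item[(b)] $\Hh(E\cap V)=\infty$ for every open set $V$ which meets the frontier.
\end{itemize}
In particular, for every such $V$ we have $0<\Hh(E_\delta\cap V)<\infty$ for all small $\delta$.
\end{theorem}

Thus $\Hh$ is nonzero and $\sigma$-finite on $E$, and by (b) the cut-off in (a) cannot be removed. The gauge cannot be improved: $\mathcal H^\phi(E)=0$ if $\phi/h\to0$, while $\mathcal H^\phi$ is not $\sigma$-finite on $E$ if $\phi/h\to\infty$. This contains the theorem of \cite{KM}, and shows that the $d$-dimensional Hausdorff measure of $E$ is zero. Our second result identifies the measure.

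\begin{theorem}\label{mink}
There is a deterministic $c_*\in(0,\infty)$ such that, almost surely, for every continuity point $\delta$ of the monotone function $\delta\mapsto\Hh(E_\delta)$ and every continuous $f\colon\C\to\mathbb R$,
$$\lim_{\eps\downarrow0}\ \eps^{d-2}\int_{\{\dist(x,E_\delta)\le\eps\}}f(x)\,dx=c_*\int_{E_\delta}f\,d\Hh .$$
\end{theorem}

The proof does not give the value of $c_*$. Section~2 explains the ideas and states a multi-point estimate, Theorem~\ref{multi}. Theorem~\ref{gauge} is proved in Section~3, and Theorem~\ref{mink} in Section~4. Apart from classical facts, we only use the values of the disconnection exponents and two estimates from \cite{KM}, which are quoted in Lemma~\ref{input}.

\section{Proof of the theorems: Framework and ideas.}

Let $\ball(x,r)$ be the closed disc, and $\ann(x;r,R)$ the open annulus, with centre $x$ and the indicated radii. The \emph{modulus} of the annulus is $\log(R/r)$. An annulus is \emph{passable} if some curve joins its two boundary circles without meeting the Brownian path. The basic event is
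$$G_k(x;\eps,R)=\big\{\ann(x;\eps,R)\mbox{ is passable, and the path crosses it at least $k$ times}\big\}.$$
Crossings in both directions count, and we always assume $\ball(x,R)\subset\D\setminus\{0\}$. If $E_\delta$ meets the interior of $\ball(x,\eps)$ and $\eps<R\le\delta/2$, then $G_4(x;\eps,R)$ occurs. The disconnection exponents are, by \cite{LSW01,LSWa},
$$\xi(k)=\frac{(\sqrt{24k+1}-1)^2-4}{48}.$$
They increase strictly in $k$, and $\xi(2)=2/3$. We abbreviate $\xi=\xi(4)=2-d$.

\begin{theorem}\label{multi}
For every $k$ there is a constant $C$ such that, for all $n$, all points $z_1,\dots,z_n$ and all radii $\eps_1,\dots,\eps_n<R$,
$$\prob\Big(\bigcap_{i=1}^nG_k(z_i;\eps_i,R)\Big)\le C^n\prod_{i=1}^n\Big(\frac{\eps_i}{\ell_i}\Big)^{\xi(k)},
\qquad\mbox{where }\ell_i=R\wedge\min_{j<i}|z_i-z_j|.$$
\end{theorem}

The cases $n=1,2$ correspond to the moment bounds of \cite{KM}, and estimates of this shape for SLE are due to Rezaei and Zhan \cite{RZ}. What matters here is that the constant is only exponential in $n$. For a disc $B$ of radius $r\le R$ and $i\ge2$, splitting the integral according to whether $\ell_i<r/\sqrt i$ gives
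\begin{equation}\label{integral}
\int_B\ell_i^{-\xi}\,dz_i\le C\,r^d\,i^{\xi/2}.
\end{equation}
Hence the $n$th moment of the amount of double points in $B$ grows at most like $C^n(n!)^{\xi/2}$. Exceeding the typical amount by a factor $M^\xi$ should therefore have probability at most $e^{-cM^2}$. Conversely, at cost $e^{-CM^2}$ two strands of the path can run together through $M^2$ cells of size $r/M$, all accessible from infinity, and this produces the amount $M^2(r/M)^d=M^\xi r^d$. Among $\log\frac1r$ scales the best one should thus have $M^2\approx\log\log\frac1r$, which explains $h$. This balance, and the covering by unusually dense discs, follow the scheme used for SLE in \cite{OAI}, whose covering argument goes back to Rezaei \cite{Re}.

The main difficulty is that different scales are far from independent given $G_4(x;\eps,R)$. Four strands pass through every scale at different times, and each can block the access to the others. We deal with this by means of \emph{gates}, annuli in which the strands are arranged so that the inside and the outside become exactly independent. We show that most scales are regular, and that at a regular scale the path can be resampled to form a gate, or a gate together with a dense configuration. A counting argument in the spirit of Kesten's pattern theorem \cite{Ke} then shows that such scales do occur. Gates also yield a renewal equation. It shows that, given the distant part of the path, the expected Hausdorff measure in a small disc is nearly proportional to the probability that the disc meets $E_\delta$. Theorem~\ref{mink} follows by a second moment argument of the type used by Garban, Pete and Schramm \cite{GPS} for percolation.

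\section{Proof of Theorem~\ref{gauge}: Details.}

Positive constants $c,C$ may change from line to line. Paths are taken up to time change. Around the centre $x$ of an annulus we use logarithmic coordinates $(u,\theta)$, where $u=\log|z-x|+\mbox{const}$ and $\theta=\arg(z-x)$. As $h$ is regularly varying, $\Hh(\lambda S)=\lambda^d\Hh(S)$ for every set $S$ and $\lambda>0$.

A path \emph{shadows} a curve at distance $w$ if the two are uniformly $w$-close after reparametrisation. A Brownian motion started within $w/2$ of the initial point of a piecewise smooth curve of length $l\ge w$ shadows it at distance $w$, up to a stopping time, with probability at least $e^{-Cl/w}$. By the Harnack principle it can also be made to finish on a prescribed arc with a density bounded from below. We refer to these standard facts as \emph{steering}.

A \emph{Brownian excursion} across an annulus is obtained by starting a Brownian motion uniformly on one boundary circle, stopping it on the other, and keeping the part after its last visit to the first circle. Time reversal interchanges the two directions. The next statement is contained in \cite[Lemmas~3.5 and~3.6]{KM}, which build on \cite{LSW02}.

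\begin{lemma}\label{input}
For every $k$ there are $c,C>0$ and an arbitrarily small $\alpha>0$ such that the following holds for every annulus of modulus $m\ge1$.
\begin{itemize}
\item[(a)] The probability that $k$ independent excursions across the annulus do not disconnect its inner circle from infinity is at most $Cm^ke^{-\xi(k)m}$.
\item[(b)] Start $k$ independent Brownian motions, each uniformly on a prescribed boundary circle, and stop them on the opposite one. Around each of the $2k$ endpoints put a disc whose radius is $\alpha$ times that of the circle containing the endpoint. With probability at least $ce^{-\xi(k)m}$, the paths leave the closed annulus only inside these discs, and paths and discs together do not disconnect the centre from infinity.
\end{itemize}
\end{lemma}

In Sections~\ref{s:trials} and~\ref{s:gates} only the strong Markov property of the path is used. Their results, including Theorem~\ref{multi}, therefore also hold for one or two independent Brownian motions, run one after the other, which are started and stopped outside the discs under consideration.

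\subsection{Trials, and the proof of Theorem~\ref{multi}}\label{s:trials}

Let $A=\{a<u<b\}$ be an annulus of modulus at least $5$. Its \emph{core} is $\{a+1\le u\le b-1\}$. A \emph{trial} in $A$ begins when the path hits the core and ends when it next leaves $A$. It is \emph{crossing} if it ends on the side opposite to its starting point, so that crossing trials correspond one-to-one to crossings of $A$. It is \emph{fatal} if it separates the two boundary circles. From any starting point, a trial is fatal with probability at least an absolute constant $c_0>0$.

A \emph{test} on $A$ consists of a rule which gives some of the non-fatal trials a mark in a measurable space $S$, depending on that trial only, and a measurable set $H\subset S^k$ for some $k$. The test is \emph{passed} if no trial is fatal, at least $k$ trials are marked, and the first $k$ marks form an element of $H$. Suppose that $\rho<1$ and a finite measure $\nu$ satisfy, for a trial with any starting point,
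$$\prob(\mbox{neither fatal nor marked})\le\rho,\qquad \prob(\mbox{mark}\in\cdot\,)\le\nu.$$
Then we call $(1-\rho)^{-k}\nu^{\otimes k}(H)$ a \emph{price} of the test. An event has price $q$ on $A$ if it implies that one of finitely many tests on $A$, of total price at most $q$, is passed. By convention, every event has price one on every annulus, whatever its modulus.

\begin{lemma}\label{product}
If $n$ events have prices $q_1,\dots,q_n$ on pairwise disjoint annuli, then their intersection has probability at most $q_1\cdots q_n$.
\end{lemma}

\begin{proof}
It suffices to consider one test on each annulus. If a test has so far seen the marks $s_1,\dots,s_j$, with $j\le k$, and no fatal trial, give it the value
$$v=(1-\rho)^{-(k-j)}\,\nu^{\otimes(k-j)}\big\{s\colon(s_1,\dots,s_j,s)\in H\big\}.$$
Marks after the $k$th are ignored, and a fatal trial sets the value to zero. If $j<k$, the expected value after one more trial is at most $\rho v+(1-\rho)v=v$, wherever the trial starts. If $j=k$, the value cannot increase. Trials in disjoint annuli do not overlap in time, and each changes only one value. The product of the values, observed after successive trials, is thus a nonnegative supermartingale. It starts at the product of the prices, and ends at one if all tests are passed.
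\end{proof}

\begin{lemma}\label{price}
The event that an annulus of modulus $m$ is passable and crossed at least $k$ times has price $C_ke^{-\xi(k)m}$, where $C_k\ge1$ depends only on $k$.
\end{lemma}

\begin{proof}
We may assume $m=b-a\ge5$. Mark each non-fatal trial which crosses $\{a+2<u<b-2\}$ by its first excursion across this annulus, oriented outwards. We can take $\rho=1-c_0$. A trial started on $u=b-1$ hits $u=b-2$ with a bounded density. From the uniform distribution on this circle it reaches $u=a+2$ with probability $2/(m-2)$, and given this, its part after the last visit to $u=b-2$ is a Brownian excursion. Trials started on $u=a+1$ are symmetric. So we can take $\nu$ to be $C/m$ times the law of an excursion. Let $H$ be the set of non-disconnecting $k$-tuples and apply Lemma~\ref{input}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{multi}]
Rescale so that $R=1$. By the last two lemmas it is enough to find at most $3n$ disjoint annuli, each a concentric subannulus of some $\ann(z_i;\eps_i,1)$, whose moduli add up to at least $\sum_i\log(\ell_i/\eps_i)-Cn$. We may assume that the $z_i$ are distinct.

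Choose $S_0\subset S_1\subset\cdots$ such that $S_t$ is a maximal subset of $\{z_1,\dots,z_n\}$ with mutual distances greater than $4^{-t}$. For $z\in S_t$ call the pair $(z,t)$ \emph{clean} if no other point of $S_{t+2}$ is at distance less than $\frac124^{-t}$ from $z$. At level $t$ at most $|S_{t+2}|-|S_t|$ pairs are not clean, which makes at most $2n$ altogether.

The annuli $A(z,t)=\ann(z;\frac1{12}4^{-t},\frac134^{-t})$ of the clean pairs are disjoint. This is clear for equal levels or equal centres. Consider $(z,t)$ and $(z',t')$ with $z'\ne z$ and $t'>t$. If $|z'-z|\le4^{-t-2}$, then $t'\ge t+3$, and $A(z',t')$ lies in the hole of $A(z,t)$ because $\frac1{16}+\frac1{192}<\frac1{12}$. Otherwise $z'$ is within $4^{-t-2}$ of another point of $S_{t+2}$, so that $|z'-z|\ge\frac7{16}4^{-t}$. Then $A(z',t')$ lies outside $A(z,t)$ because $\frac7{16}-\frac1{12}>\frac13$.

The points $z_i$ with $\ell_i>2\cdot4^{-t}$ are within $4^{-t}$ of distinct points of $S_t$, so there are at most $|S_t|$ of them. For a large integer $T$, the number of pairs with $t\le T$ is hence at least $\sum_i(T+\log_4\ell_i-C)$. Discard those which are not clean, and the at most $\sum_i(T+\log_4\eps_i+C)$ pairs $(z_i,t)$ with $\frac1{12}4^{-t}<\eps_i$. At least $\sum_i\log_4(\ell_i/\eps_i)-Cn$ annuli of modulus $\log4$ remain. Merging consecutive ones with the same centre leaves at most $n+2n$ annuli.
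\end{proof}

\subsection{Gates}\label{s:gates}

From now on $k\in\{2,4\}$. The case $k=2$ is needed only to obtain infinite, rather than positive, measure in Theorem~\ref{gauge}(b). Consider an annulus $\Lambda=\{|u|<10\}$, the segment $F=\{|u|\le8,\ \theta=\pi\}$, and the graphs
$$\gamma_i\colon\quad\theta=\tfrac i4\sin(\pi u/5),\qquad i=1,\dots,k.$$
In this section shadowing is at distance $1/100$ in logarithmic coordinates. For odd $i$ cut the $i$th trial in $\Lambda$ into three parts, at its first visits to $u=1$ and to $u=-1$. For even $i$ do the same, and read what follows, with the signs of all levels reversed.

Let $\omega_i$ be the uniform law on the arc of $u=-1$ within $1/200$ of the point of $\gamma_i$ on that circle. For $z$ on $u=1$ within $1/100$ of the point of $\gamma_i$ there, let $K(z,\cdot)$ be the hitting distribution of $u=-1$ from $z$, restricted to paths which stay in $\{|u|<\frac32,|\theta|<2\}$. There is a constant $a_0>0$ with $K(z,\cdot)\ge a_0\omega_i$. We use the splitting device of Nummelin \cite{Nu}: a middle part from $z$ to $z'$ which stays in this set is \emph{accepted} with probability $a_0\frac{d\omega_i}{dK(z,\cdot)}(z')$, by means of an independent coin. Then, whatever $z$ is,
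\begin{equation}\label{split}
\prob_z\big(\mbox{the middle part is accepted and ends in }dz'\big)=a_0\,\omega_i(dz').
\end{equation}

\begin{definition}
$\Lambda$ is a \emph{gate} if it has exactly $k$ trials and, for each $i$, the first part of the $i$th trial shadows $\gamma_i$ from level $9$ to $1$, the middle part is accepted, and the last part shadows $\gamma_i$ from level $-1$ to $-10$.
\end{definition}

Removing the middle parts splits the path. The $k/2$ pieces between the middle parts $2j-1$ and $2j$ form the \emph{inner part}, and the other pieces form the \emph{outer part}. Coins belonging to annuli inside or outside $\Lambda$ are counted with the respective part. Let $U_\inn$ and $U_{\rm out}$ be the unbounded components of the complements of the two parts. Note that the path avoids $F$. It agrees with the inner part on $\{u\le-2\}$ and with the outer part on $\{u\ge2\}$. We call a curve \emph{free} if it avoids the path.

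\begin{lemma}\label{gate}
Given that $\Lambda$ is a gate, the following hold.
\begin{itemize}
\item[(a)] The inner and outer parts are independent. The law $\Q$ of the inner part depends on $\Lambda$ only through translation and scaling.
\item[(b)] Any free curve which crosses $\{2\le u\le8\}$ or $\{-8\le u\le-2\}$ can be joined to $F$ by a free curve in that band.
\item[(c)] A point with $u\le-8$ is in $U_\inn$ if and only if a free curve in $\{u\le-2\}$ joins it to $F$. It is in $U$ if and only if it is in $U_\inn$ and $F\subset U$. A point with $u\ge8$ is in $U$ if and only if it is in $U_{\rm out}$. In particular, the outer part decides whether $F\subset U$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The definition imposes a separate condition on each piece between consecutive cuts. Apply the strong Markov property at the $2k$ cuts. By \eqref{split} each middle part contributes the factor $a_0$, and the next piece starts with law $\omega_i$ regardless of the past. The joint law of the $k+1$ remaining pieces is therefore a product measure. Its inner factors are laws of stopped and restricted Brownian motions, defined in terms of $(u,\theta)$ alone.

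(b) Consider the first band. The graphs cross transversally at $u=5$ and differ by at least $1/4$ at $u=5\pm\frac52$. The stretches which shadow them between these two levels thus intersect pairwise. Their union is a connected subset of the rectangle $(2,8)\times(-\pi,\pi)$ and contains all points of the path with $u=5$. A free crossing curve which misses $F$ contains a simple crosscut of the rectangle, and the connected set lies on one side of it. Hence one of the two arcs of $u=5$ leading from $F$ to the crosscut is free. The second band is treated in the same way.

(c) A curve in $U_\inn$ from $\{u\le-8\}$ to infinity is free until it reaches $u=-2$, and by (b) this stretch can be joined to $F$. Since $F\subset U_\inn$ and $U\subset U_\inn$, this and (b) give the first two claims. A curve in $U_{\rm out}$ from $\{u\ge8\}$ to infinity is free before its first and after its last visit to $u=2$. If there is such a visit, both stretches can be joined to $F$.
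\end{proof}

\subsection{Inserting patterns}\label{s:insert}

A \emph{zone} is an annulus $Z=\{|u|<L/2\}$, where $L\ge100$ is fixed below. It \emph{has a gate} if $\{|u|<10\}$ is a gate. A \emph{visit} is the part of a trial in $Z$ up to its last point in the core of $Z$. Let $\F_Z$ be generated by the ordered pieces of the path outside the visits, and by the coins of other zones. Write $g_\Omega$ for the Green function of a domain $\Omega$. By the last exit decomposition, given $\F_Z$ the visits are independent bridges in $Z$. Here the bridge from $z$ to $z'$ is the Doob transform by $g_Z(\cdot,z')$ of Brownian motion killed on $\partial Z$, and its reversal is the bridge from $z'$ to $z$; see \cite[Chapter~5]{La05} for these path measures.

Call $Z$ \emph{regular} if
\begin{itemize}
\item[(1)] at most $k$ trials are crossing;
\item[(2)] there are at most $N$ trials;
\item[(3)] each trial separates from $\partial Z$ the discs of logarithmic radius $\eta$ around the two endpoints of its visit.
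\end{itemize}
Condition (3) plays the role of the nice configurations of \cite{LSW02,KM}.

\begin{lemma}\label{regular}
For any $\zeta>0$ one can choose $L,N,\eta$ so that the event that $Z$ is passable but not regular has price $\zeta e^{-\xi(k)L}$.
\end{lemma}

\begin{proof}
The number of crossings is even, so by Lemma~\ref{price} a failure of (1) has price $C_{k+2}e^{-\xi(k+2)L}$. Fix $L$ such that this is at most $\frac\zeta3e^{-\xi(k)L}$. Marking all non-fatal trials shows that a failure of (2) has price $(1-c_0)^{N+1}$. Marking the non-fatal trials which violate (3) gives, for a failure of (3), the price $c_0^{-1}$ times the maximal probability of a violation. A bridge and its reversal are initially absolutely continuous with respect to Brownian motion, so almost surely a visit surrounds both its endpoints by small loops. The probability of a violation hence tends to zero with $\eta$. By rotation and scale invariance this is uniform in the starting point and the zone. Take $N$ large and $\eta$ small.
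\end{proof}

We fix $L,N,\eta$ corresponding to $\zeta=(4e^2C_k)^{-1}$. Let $G=G_k(x;\eps,R)$, and let $Z\subset\ann(x;\eps,R)$ be a zone centred at $x$. A \emph{pattern} is an event $P$ determined by the successive pieces of the path inside $Z$ and the coins of $Z$. It is \emph{$p$-insertable}, for $0<p\le1$, if
\begin{equation}\label{insert}
\prob(G\cap P\mid\F_Z)\ge p\,\prob\big(G\cap\{Z\mbox{ regular}\}\mid\F_Z\big).
\end{equation}

\begin{lemma}\label{surgery}
The pattern that $Z$ has a gate is $p_0$-insertable for an absolute constant $p_0>0$.
\end{lemma}

\begin{proof}
Fix outside pieces which come from a path for which $G$ holds and $Z$ is regular, and take a curve across $\ann(x;\eps,R)$, directed outwards, which is free for that path. Keep its stretch up to the first point $y_-$ in the core of $Z$, and its stretch from the last such point $y_+$. By (3) both avoid the $\eta$-discs around the endpoints of all visits. Join $y_-$ to $y_+$ in the core by a graph $\beta$ over the $u$-axis, of slope at most one, with $\theta=\pi$ for $|u|\le30$. All endpoints are at distance at least $\eta/2$ from $\beta$. Let $\Omega$ be the union of the open core and the open $\eta/4$-discs around the endpoints, with $\beta$ removed. If all resampled visits stay in $\Omega$, then $G$ holds again, because $\beta$ and the two stretches form a free curve, and the number of crossings is unchanged.

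For the bridge from $z$ to $z'$, a stopping time $\sigma$ before the exit from $Z$, and a domain $\Omega'\subset Z$, the probability that an event $T$ occurs up to time $\sigma$ and that the bridge then stays in $\Omega'$ is
\begin{equation}\label{bridge}
\E_z\big[\one_T\,g_{\Omega'}(W_\sigma,z')\big]\big/g_Z(z,z').
\end{equation}
If $z,z'$ lie on the same edge of the core, take $\sigma=0$ and let $\Omega'$ be the part of $\Omega$ within distance $2$ of that edge. It contains the $\eta/4$-discs around $z,z'$, and a corridor between them of bounded length and of width $c\eta$. Both Green functions have the same logarithmic singularity, so \eqref{bridge} is bounded from below.

Exactly $k$ visits have endpoints on opposite edges, and they go alternately inwards and outwards. For them $g_Z(z,z')\le C$. The core with $\beta$ removed is a strip of angular width $2\pi$. We can thus steer the $i$th of them in $\Omega$ to the beginning of $\gamma_i$, let it perform the $i$th trial of a gate, and then use $\Omega'=\Omega\cap\{|u|>9\}$. The visits may cross each other, so their cyclic order is irrelevant. Again \eqref{bridge} is bounded from below in terms of $L$ and $\eta$. There are at most $N$ visits and they are conditionally independent, which proves the claim.
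\end{proof}

\begin{lemma}\label{pattern}
Let $Z_1,\dots,Z_n\subset\ann(x;\eps,R)$ be disjoint zones centred at $x$, with $p$-insertable patterns $P_1,\dots,P_n$. Then
$$\prob\Big(G\setminus\bigcup_{j=1}^nP_j\Big)\le C\,e^{-pn/4}\,(\eps/R)^{\xi(k)}.$$
If $|x-y|>2R$, the same holds for $G\cap G_k(y;\eps,R)$ with the exponent $2\xi(k)$.
\end{lemma}

\begin{proof}
Removing $l$ zones from $\ann(x;\eps,R)$ leaves at most $l+1$ annuli. By Lemmas~\ref{product}, \ref{price} and~\ref{regular}, the probability that $G$ holds and $l$ given zones are irregular is at most $C_k^{l+1}\zeta^l(\eps/R)^{\xi(k)}$. The probability that $G$ holds and at least $n/2$ zones are irregular is therefore at most $2^nC_k(C_k\zeta)^{n/2}(\eps/R)^{\xi(k)}=C_ke^{-n}(\eps/R)^{\xi(k)}$.

For $J\subset\{1,\dots,n\}$ let $B_J$ be the event that $P_j$ holds exactly for $j\in J$. Regularity and patterns of the other zones are $\F_{Z_j}$-measurable. Applying \eqref{insert} successively to all $j\in J$ gives
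$$\prob(G\cap B_J)\ge p^{|J|}\,\prob\big(G\cap B_\emptyset\cap\{Z_j\mbox{ regular for all }j\in J\}\big).$$
The events $B_J$ are disjoint, and summation over $J$ yields
$$\prob(G)\ge(1+p)^{n/2}\,\prob\big(G\cap B_\emptyset\cap\{\mbox{at least $n/2$ zones are regular}\}\big).$$
As $\prob(G)\le C_k(\eps/R)^{\xi(k)}$, the first claim follows. The event $G_k(y;\eps,R)$ is measurable with respect to every $\F_{Z_j}$ and adds one disjoint annulus in Lemma~\ref{product}, so it can be carried through the whole argument.
\end{proof}

Suppose that $\Lambda$ is a gate and that $\Lambda'$ is a concentric copy inside its hole. We say that $\Lambda'$ is \emph{linked} to $\Lambda$ if it is a gate, each piece of the inner part of $\Lambda$ makes two trials in it, and its segment $F'$ lies in the set $U_\inn$ of $\Lambda$. This is an event of the inner part.

\begin{lemma}\label{linked}
Let $\Lambda$ have outer radius one. For every small $s$ there is a concentric copy $\Lambda'$, with deterministic outer radius in $[cs,s]$, such that $\Q(\Lambda'\mbox{ is linked to }\Lambda)\ge cs^{\xi(k)}$.
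\end{lemma}

\begin{proof}
Take $x=1/2$, $R=1/8$ and $\eps=Re^{-nL}$. We first note that $\prob(G)\ge c\eps^{\xi(k)}$. Indeed, use Lemma~\ref{input}(b) for $k$ motions going alternately inwards and outwards. After each of them steer $W$ to radius $\eps/2$, respectively $2R$, meeting the closed annulus only in the small disc around the endpoint. From there it returns to the annulus before time $\tau$ with a hitting density bounded from below, as it does from the origin. After the last crossing let it leave $\D$ without returning. These connections cost a constant factor, and they leave the annulus passable.

Tile $\ann(x;\eps,R)$ by $n$ zones. By Lemmas~\ref{surgery} and~\ref{pattern} there is a constant $n_0$ such that, for $n>2n_0$ and with probability at least $\frac12\prob(G)$, the event $G$ holds and there are gates both among the $n_0$ outermost and among the $n_0$ innermost zones. For some fixed pair of such zones the probability is at least $c\eps^{\xi(k)}$. On $G$ the smaller gate is linked to the larger one: the $k$ crossings use up the $k$ trials of both gates, and Lemma~\ref{gate}(b) joins $F'$ to the free curve. The ratio of the radii lies between $e^{-nL}$ and $e^{-(n-2n_0)L}$. Choose $n$ minimal with $e^{-(n-2n_0)L}\le s$ and apply Lemma~\ref{gate}(a).
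\end{proof}

\subsection{Lower bounds in a cell}

A \emph{cell} consists of the rectangle $(-4,4)\times(-1,1)$ and the \emph{box} $\Pi=[-1,1]\times[-2,2]$, or is a similar copy of this figure. A Brownian motion started in $\ball(-3,\frac12)$ is stopped when it leaves the rectangle or hits $\ball(3,\frac12)$, and in the second case it makes a \emph{passage}. Given one or two passages, let $O$ be the set of points joined to the top side of $\Pi$ by a curve in $\Pi$ which avoids them.

\begin{lemma}\label{cell}
There are $c,\eps_0>0$ such that, for all starting points and each $\eps\le\eps_0$, each of the following events has probability at least $c$.
\begin{itemize}
\item[(a)] Two independent motions make passages, and the set $\Gamma_\eps$ of those $x\in\ball(0,\frac14)$ for which $\ball(x,\eps)$ meets $O$ and both passages has area at least $c\eps^\xi$.
\item[(b)] Two independent motions make passages, and their common points in $\overline O$ have $\Hh$-measure at least $c$.
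\item[(c)] One motion makes a passage, and its double points in $\overline O$ have infinite $\Hh$-measure.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $\Gamma_\eps=\emptyset$ unless both motions make passages, and let $\mu$ be $\eps^{-\xi}$ times Lebesgue measure on $\Gamma_\eps$. For $x\in\ball(0,\frac14)$ steer the motions so that they make passages, make two trials each in a gate with $k=4$, centre $x$ and outer radius $1/4$, and avoid a fixed curve in $\Pi\cap\{u\ge8\}$ from $F$ to the top side. This restricts only the outer part and has probability at least $c$. If a gate inside $\ball(x,\eps)$ is linked to this one, then $x\in\Gamma_\eps$ by Lemma~\ref{gate}(c). Lemma~\ref{linked} therefore gives $\E\mu(\C)\ge c_1>0$. On the other hand, $x\in\Gamma_\eps$ implies $G_4(x;\eps,\frac12)$. By Theorem~\ref{multi} and \eqref{integral} we get $\E\mu(\C)^2\le C$, and (a) follows from the Paley--Zygmund inequality.

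(b) The same two estimates give, for $r\le1/2$ and all $n\ge1$,
$$\E\int\mu(\ball(x,r))^n\,\mu(dx)\le\big(C\,r^d\,n^{\xi/2}\big)^n.$$
Take $r=e^{-j}$ and $n=\lceil\log j\rceil$. For a large constant $C'$ and all large $j$, Markov's inequality shows
$$\E\,\mu\big\{x\colon\mu(\ball(x,e^{-j}))>C'h(e^{-j})\big\}\le e^{-2n}\le j^{-2}.$$
Choose $j_0$ so large that these bounds sum to at most $c_1/2$ over $j\ge j_0$, and remove the corresponding sets from $\mu$. The remaining measure gives mass at most $Ch(r)$ to each set of diameter $r\le e^{-j_0}$. By the Paley--Zygmund inequality its total mass is at least $c_1/4$ with probability at least $c$. None of these constants depends on $\eps$. With probability at least $c$ this therefore happens for infinitely many $\eps=e^{-m}$, $m\in\mathbb N$. A weak limit point along these values is carried by the common points in $\overline O$, has mass at least $c_1/4$, and gives mass at most $Ch(r)$ to small discs of radius $r$. The mass distribution principle gives (b).

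(c) Now let $k=2$. Under $\Q$, steer the inner part twice through a small cell in the hole of the gate, keeping free a curve from the top of its box to $F$. The second passage can be started with a density bounded from below on a fixed arc, so (b) applies. By scaling, for a gate of outer radius $r$, with $\Q$-probability at least $c$ the double points of the inner part in $\overline{U_\inn}\cap\{u<-8\}$ have measure at least $cr^d$.

For small $s$ and $x\in3s\mathbb Z^2\cap\ball(0,\frac14)$, let $T_x$ be the event that the motion makes a passage and that its double points in $\overline O\cap\{|z-x|<s\}$ have measure at least $cs^d$. Steer through a gate of radius $1/4$ as in (a), use Lemma~\ref{linked}, and apply the last paragraph to the inner part of the linked gate. By Lemma~\ref{gate} this gives $\prob(T_x)\ge cs^{2/3}$. Moreover $T_x\subset G_2(x;s,\frac12)$, so $\prob(T_x\cap T_y)\le Cs^{4/3}|x-y|^{-2/3}$ for $x\neq y$. By the second moment method, with probability at least $c$ at least $cs^{-4/3}$ of the events occur, and then the measure is at least $cs^{d-4/3}$. As $d<4/3$, letting $s\downarrow0$ proves (c).
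\end{proof}

\subsection{The upper bound}

From here on $k=4$. Let $Z\subset\ann(x;\eps,R)$ be a zone centred at $x$, with outer radius $r$, and let $M\ge1$ be an integer. Consider the points $x'$ for which $\ball(x',\eps)\subset Z$ is hit by the first and the third crossing trial of $Z$, and is joined to $F$ by a free curve in $Z$. Call $Z$ \emph{$M$-dense} if it has a gate and these points have area at least $c_2M^\xi r^d\eps^\xi$. This event is a pattern.

\begin{lemma}\label{dense}
There are absolute constants $c_2,c,C>0$ such that being $M$-dense is $e^{-CM^2}$-insertable whenever $\eps\le cr/M$.
\end{lemma}

\begin{proof}
We add a detour to the construction of Lemma~\ref{surgery}. Fix a square of side $cr$ in $\{15<u<25,|\theta|<1\}$, and place in it $M$ rows of $M$ cells, scaled by a factor $\lambda$ which is a small constant times $r/M$. In units of $\lambda$, their centres are $(6a,10b)$ for $0\le a,b<M$. So the target disc of a cell is the starting disc of the next one in its row, and no rectangle meets the box of another cell. Join the tops of the boxes in row $b$ by the segment $[-1,6M+5]\times\{10b+2\}$. Connect the right ends of these segments by a vertical segment, and connect this to $\beta$ by an arc in $\{15<u<25\}$. The resulting \emph{comb} is a tree attached to $\beta$ in one point, so it does not disconnect $\Omega$.

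Before they enter the gate, we send the first and third crossing visits through all cells. They traverse each row from left to right, return at height $10b-4$, and reach the next row around its left end. Outside their passages they avoid the comb and the boxes. The second and fourth crossing visits avoid the square and the comb, which changes their cost by a constant factor. The additional routes outside the cells have length $O(M^2\lambda)$ and width of order $\lambda$, so they can be followed with probability at least $e^{-CM^2}$.

In each cell we require the event of Lemma~\ref{cell}(a), with $\eps/\lambda\le\eps_0$ in place of $\eps$. By \eqref{bridge} we may compute with two independent Brownian motions, and then each cell succeeds with probability at least $c$ given the past of both. The total probability is thus at least $e^{-CM^2}$. As the comb and $\beta\supset F$ are free, we obtain the area
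$$M^2\cdot c\lambda^2(\eps/\lambda)^\xi\ge c_2M^\xi r^d\eps^\xi.\qedhere$$
\end{proof}

Put $\D_R=\{4R<|x|<1-4R\}$, and define a measure on $\D_R$ by
$$\mu_\eps(dx)=\eps^{-\xi}\,\one_{G_4(x;\eps,R)}\,dx.$$

\begin{lemma}\label{cover}
Let $\delta\ge4R$. Almost surely, for every open $V\subset\D_R$,
$$\Hh(E_\delta\cap V)\le C\liminf_{m\to\infty}\mu_{e^{-m}}(V).$$
\end{lemma}

\begin{proof}
Let $\eps=e^{-m}$ with $m$ large. Around each $x\in\frac\eps2\mathbb Z^2\cap\D_R$ take $n\ge cm$ disjoint zones between the radii $\eps^{1/2}$ and $\eps^{1/4}$. Let $M=\lfloor c\sqrt{\log m}\rfloor$, with $c$ so small that $e^{-CM^2}\ge m^{-1/2}$ in Lemma~\ref{dense}. Let $N_m$ count the lattice points for which $G_4(x;\eps,2R)$ holds but no zone is $M$-dense. By Lemma~\ref{pattern},
$$h(\eps)\,\E N_m\le CR^{-\xi}(\log m)^{\xi/2}e^{-c\sqrt m}.$$
This is summable, so $h(e^{-m})N_m\to0$ almost surely.

Suppose that $G_4(x;\eps,2R)$ holds and that a zone of outer radius $r$ is $M$-dense. Having a gate, the zone is crossed exactly four times, so the path reaches $\partial\ball(x,2R)$ between the first and third crossing. By Lemma~\ref{gate}(b) a free curve joins $F$ to this circle. Hence $G_4(x';\eps,R)$ holds for all points $x'$ in the definition of density. If $\ball(x,r)\subset\D_R$, it follows that
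\begin{equation}\label{heavy}
\mu_\eps(\ball(x,r))\ge c_2M^\xi r^d\ge c\,h(r).
\end{equation}

Let $V'\subset V$ be compact. Each point of $E_\delta\cap V'$ is within $\eps/2$ of a lattice point $x$, and $G_4(x;\eps,2R)$ holds there. For large $m$, the set $E_\delta\cap V'$ is thus covered by at most $N_m$ discs of radius $\eps$ and finitely many discs in $V$, of radius at most $\eps^{1/4}$, which satisfy \eqref{heavy}. Among the latter choose disjoint ones whose threefold enlargements cover them all. The sum of $h(\mbox{diameter})$ over the resulting cover is at most $C\mu_\eps(V)+Ch(\eps)N_m$. Let $m\to\infty$, and then let $V'$ increase to $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gauge}(a)]
By Theorem~\ref{multi} we have $\E\mu_\eps(\D_R)\le CR^{-\xi}$. Lemma~\ref{cover} and Fatou's lemma show that $\Hh(E_\delta\cap\D_R)<\infty$ almost surely. The path surrounds the origin by loops and visits the unit circle only once. Therefore $E_\delta$ is a compact subset of $\D\setminus\{0\}$, and lies in $\D_R$ for small $R$. It remains to let $\delta$ and $R$ run through the rationals.
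\end{proof}

\subsection{The zero-one law}

We now prove Theorem~\ref{gauge}(b). In \cite{KM}, Blumenthal's law is applied at the endpoint $W_\tau$. In order to reach all parts of the frontier, we apply it at the point of the path nearest to a given point.

Let $Y,Y'$ be independent excursions from $0$ in the right half-plane. That is, their real parts are three-dimensional Bessel processes and their imaginary parts are independent Brownian motions. Let $O_s$ be the component of $\{|z|<s\}\setminus(Y\cup Y')$ containing the left half-disc, and let $A_s$ be the event that the double points of $Y$ in $\overline{O_s}$ have infinite $\Hh$-measure. Place a cell with centre $10$, and join the top of its box to the imaginary axis by a horizontal segment. On compact subsets of the open half-plane, the law of an excursion is equivalent to that of Brownian motion. So with positive probability $Y$ makes a passage as in Lemma~\ref{cell}(c), while $Y'$ and the rest of $Y$, being transient, avoid the box and the segment. Thus $\prob(A_{20})>0$.

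The events $A_s$ increase in $s$, and by scaling they have the same probability. Hence $A=\bigcap_{s>0}A_s$ has positive probability. After any positive time both excursions stay away from $0$, so $A$ is a germ event, and $\prob(A)=1$.

Fix $z\in\D\setminus\{0\}$. After a time change, $\log(W-z)$ is a planar Brownian motion. Consider the time at which its real part attains its minimum over $[0,q]$, for rational $q$. Given this time, the real part seen forwards and backwards from it consists of two independent Brownian meanders \cite{De}, whose laws are absolutely continuous with respect to that of the three-dimensional Bessel process \cite{Im}. The imaginary part is independent of the real part. So almost surely, for all rational $q$, the two halves of the path at this time have the germ property $A$.

Suppose that $z\in U$ and that the distance from $z$ to $W[0,\tau]$ is attained at neither of the times $0$ and $\tau$. Local minima of linear Brownian motion have distinct values, so it is attained at a unique time $t$, which is one of the times just considered. The open disc of radius $|W_t-z|$ around $z$ lies in $U$, and outside any neighbourhood of $t$ the path stays away from $W_t$. As the exponential map is locally bi-Lipschitz, property $A$ shows that $E$ has infinite measure in every neighbourhood of $W_t$. Almost surely this holds for all $z$ with rational coordinates.

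Finally, let an open set $V$ meet $\partial U$. The frontier is connected and is not a single point, so $V$ contains some $y\in\partial U\setminus\{0,W_\tau\}$. For rational $z\in U$ close enough to $y$, the nearest point of the path lies in $V\setminus\{0,W_\tau\}$. Hence $\Hh(E\cap V)=\infty$. \qed

\section{Proof of Theorem~\ref{mink}: Details.}

Fix $\delta>0$, a compact set $K\subset\D\setminus\{0\}$, and $R\le\delta/8$ with $K\subset\D_R$. Constants may now depend on these. Let $E^x$ be the set of $y\in\partial U$ such that $y=W_s=W_t$ for some $s<t$ with $\max_{s\le v\le t}|W_v-x|\ge\delta$. Then
\begin{equation}\label{sandwich}
E_{\delta+\eps}\cap\ball(x,\eps)\subset E^x\cap\ball(x,\eps)\subset E_{\delta-\eps}.
\end{equation}
For $x\in K$ and small $\eps$ we compare
$$\Phi(x)=\one\{E^x\cap\ball(x,\eps)\ne\emptyset\}\qquad\mbox{and}\qquad
\Psi(x)=\eps^{-d}\,\Hh\big(E^x\cap\ball(x,\eps)\big).$$
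Both vanish outside $G_4(x;2\eps,R)$. With $\Sigma=\Phi+\Psi$ we have, for $l=1,2$,
\begin{equation}\label{moments}
\E\big[\Sigma(x)^l\,\Sigma(y)^l\big]\le C\eps^{2\xi}\big(|x-y|\vee\eps\big)^{-\xi}.
\end{equation}
To see this, expand the product and bound each $\Psi(x)$ by $C\eps^{-d}\liminf_m\mu_{e^{-m}}(\ball(x,2\eps))$, using Lemma~\ref{cover}. Then apply Fatou's lemma and Theorem~\ref{multi}. If $|x-y|\ge8\eps$, list first a point belonging to $x$ and then a point belonging to $y$. They contribute $C\eps^\xi$ and $C\eps^\xi|x-y|^{-\xi}$. Since $\Phi^2=\Phi$ and $\Phi\Psi=\Psi$, all further points come from factors $\Psi$, and each contributes a constant by \eqref{integral}. In the same way $\E\Sigma(x)^{2l}\le C\eps^\xi$, which settles the case $|x-y|<8\eps$ by Cauchy--Schwarz.

\subsection{A renewal equation}

For $j\ge1$ consider the zone $Z_j=\ann(x;\eps e^{jL},\eps e^{(j+1)L})$, its central annulus $\Lambda_j$, and the corresponding inner law $\Q_j$. Suppose that $\Lambda_j$ is a gate, with inner pieces $I_1,I_2$. Define $\Phi_j,\Psi_j$ like $\Phi,\Psi$, with $I_1\cap I_2\cap\partial U_\inn$ in place of $E^x$. Let $\chi_j$ be the indicator of the event that $F\subset U$ and that the outer piece between $I_1$ and $I_2$ reaches distance $\delta$ from $x$. By Lemma~\ref{gate}(c), $\chi_j$ is a function of the outer part, and
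\begin{equation}\label{factor}
\Theta(x)=\chi_j\,\Theta_j\qquad\mbox{for }\Theta\in\{\Phi,\Psi\}.
\end{equation}
By scaling, $v_j(\Theta)=e^{\xi Lj}\,\Q_j[\Theta_j]$ does not depend on $x$, $\eps$ or $\delta$.

Let $J$ be the set of those $j$ for which $Z_j$ lies between the radii $\eps^{1/2}$ and $\eps^{1/4}$. Both $|J|$ and $\min J$ are of order $\log(1/\eps)$. Let $T_j$ be the event that $j$ is the largest index in $J$ with a gate, and $T_\emptyset$ the event that there is no such index.

\begin{lemma}\label{renewal}
For $\Theta\in\{\Phi,\Psi\}$ there is $v(\Theta)\in(0,\infty)$ with $v_j(\Theta)=v(\Theta)+O(e^{-cj})$.
\end{lemma}

\begin{proof}
Under $\Q_j$ decompose according to the largest $i<j$ for which $\Lambda_i$ is a gate. By Lemma~\ref{gate}(c), applied to $I_1\cup I_2$, we have $\Theta_j=\Theta_i$ if $\Lambda_i$ is linked to $\Lambda_j$, and $\Theta_j=0$ otherwise. Being linked, the absence of gates in between, and the conditioning which defines $\Q_j$ only concern the outer part of $\Lambda_i$. Lemma~\ref{gate}(a) therefore gives
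\begin{equation}\label{reneq}
v_j(\Theta)=b_j(\Theta)+\sum_{i=1}^{j-1}a_{j-i}\,v_i(\Theta),
\end{equation}
where
\begin{align*}
b_j(\Theta)&=e^{\xi Lj}\,\Q_j\big[\Theta_j;\mbox{ none of $\Lambda_1,\dots,\Lambda_{j-1}$ is a gate}\big],\\
a_{j-i}&=e^{\xi L(j-i)}\,\Q_j\big(\mbox{$\Lambda_i$ is linked to $\Lambda_j$, with no gate in between}\big).
\end{align*}
The last quantity depends only on $j-i$, by scaling. Steering shows $a_1>0$. Steering $I_1$ and $I_2$ through a cell inside $\ball(x,\eps)$ and using Lemma~\ref{cell}(b) shows $b_1(\Theta)=v_1(\Theta)>0$.

For upper bounds take $x=1/2$, $\delta=1/4$, $R=1/32$, and $\eps$ such that $Z_j$ has outer radius $R$. The probability that $\Lambda_j$ is a gate with $\chi_j=1$ is then a positive constant. By \eqref{factor} and \eqref{moments}, the sequence $v_j(\Theta)$ is bounded. Let $H$ be the event that none of $\Lambda_2,\dots,\Lambda_{j-1}$ is a gate. Cauchy--Schwarz and Lemma~\ref{pattern} give
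$$\Q_j[\Theta_j;H]\le C\,\E[\Theta(x)^2]^{1/2}\,\prob\big(G_4(x;2\eps,R)\cap H\big)^{1/2}\le Ce^{-cj}e^{-\xi Lj}.$$
Hence $b_j(\Theta)$ and $a_{j-1}v_1(\Theta)$ are $O(e^{-cj})$.

The generating functions $\hat a,\hat b$ are thus analytic beyond the unit disc, and \eqref{reneq} reads $\hat v\,(1-\hat a)=\hat b$ in the open disc. Positivity on $(0,1)$ forces $\hat a(1)\le1$. As $a_1>0$, the only possible zero of $1-\hat a$ in the closed disc is a simple zero at $1$. Therefore $v_j(\Theta)$ converges exponentially fast. The limit is $\hat b(1)/\hat a'(1)>0$ if $\hat a(1)=1$, and zero if $\hat a(1)<1$.

To exclude the second case, return to general $\delta$ and $K$. The event $T_j\cap\{\chi_j=1\}$ implies $G_4(x;\eps e^{(j+1)L},R)$, and so has probability at most $C\eps^\xi e^{\xi Lj}$. Treating $T_\emptyset$ by Cauchy--Schwarz as above, we find
$$\E\Psi(x)\le C\eps^\xi\sum_{j\in J}v_j(\Psi)+C\eps^{\xi+c}.$$
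If $\hat a(1)<1$, this is $o(\eps^\xi)$ uniformly on $K$. But by \eqref{sandwich} and Fubini's theorem, $\eps^{-\xi}\int_K\Psi\ge\pi\Hh(E_{2\delta}\cap K')$ for any compact $K'$ in the interior of $K$ and small $\eps$. As $\delta$ and $K$ are arbitrary, we would get $\Hh(E)=0$ almost surely, contrary to Theorem~\ref{gauge}.
\end{proof}

\subsection{The second moment}

Put $\kappa=v(\Phi)/v(\Psi)$ and $\Delta=\Phi-\kappa\Psi$. By Lemma~\ref{renewal}, for small $\eps$ and all $j\in J$,
\begin{equation}\label{cancel}
\big|\Q_j[\Phi_j-\kappa\Psi_j]\big|\le C\eps^c\,\Q_j[\Phi_j].
\end{equation}

\begin{lemma}\label{ltwo}
For every bounded measurable $f$ supported in $K$,
$$\E\Big[\Big(\eps^{-\xi}\int f(x)\Delta(x)\,dx\Big)^2\Big]\le C\eps^c.$$
\end{lemma}

\begin{proof}
Let $r=\eps^t$, where $0<t<1/4$ is chosen below. By \eqref{moments}, the pairs $(x,y)$ with $|x-y|\le4r$ or $\big||x-y|-\delta\big|\le r$ contribute at most $C(r^d+r)$. For the other pairs we show $|\E\Delta(x)\Delta(y)|\le C\eps^{2\xi+c}$, using the zones around $x$.

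By Cauchy--Schwarz, \eqref{moments}, and Lemma~\ref{pattern} for $G_4(x;2\eps,r)\cap G_4(y;2\eps,r)$,
$$\E\big[|\Delta(x)\Delta(y)|;T_\emptyset\big]\le C\big(\eps^{2\xi}r^{-\xi}\big)^{1/2}\big(\eps^{c}(\eps/r)^{2\xi}\big)^{1/2}.$$
Here $c$ does not depend on $t$, so for small $t$ this bound is of the required form.

On $T_j$, the variable $\Delta(y)$ is a function of the outer part of $\Lambda_j$. Indeed, the outer part determines the visits to $\ball(y,\eps)$ and, by Lemma~\ref{gate}(c), the set $U$ near this disc. It also determines whether the path reaches distance $\delta$ from $y$ between two visits, because $\ball(x,r)$ does not meet $\partial\ball(y,\delta)$. Given that $\Lambda_j$ is a gate, $T_j$ too is an event of the outer part. By Lemma~\ref{gate}(a), \eqref{factor} and \eqref{cancel},
\begin{align*}
\big|\E[\Delta(x)\Delta(y);T_j]\big|
&=\big|\Q_j[\Phi_j-\kappa\Psi_j]\big|\,\big|\E[\chi_j\Delta(y);T_j]\big|\\
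&\le C\eps^c\,\E\big[\Phi(x)\,|\Delta(y)|;T_j\big].
\end{align*}
By \eqref{moments} the sum over $j\in J$ is at most $C\eps^{2\xi+c}r^{-\xi}$, which again suffices for small $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mink}]
Let $\eps_m=e^{-\sqrt m}$. By Lemma~\ref{ltwo} and the Borel--Cantelli lemma, almost surely $\eps^{-\xi}\int f\Delta\to0$ along this sequence. This holds simultaneously for all rational $\delta$ and all $f$ in a countable dense family of nonnegative continuous functions with compact support in $\D\setminus\{0\}$.

Let $\delta>0$ be arbitrary and $0<\delta'<\delta<\delta''$. Apply this convergence with one rational parameter in $(\delta',\delta)$ and one in $(\delta,\delta'')$. For any finite measure $\mu$ we have $\eps^{-2}\int f(x)\mu(\ball(x,\eps))\,dx\to\pi\int f\,d\mu$. Since $\xi+d=2$, it follows from \eqref{sandwich} that all limit points of
$$\eps_m^{d-2}\int_{\{\dist(x,E_\delta)\le\eps_m\}}f(x)\,dx$$
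lie between $\pi\kappa\int_{E_{\delta''}}f\,d\Hh$ and $\pi\kappa\int_{E_{\delta'}}f\,d\Hh$. If $\delta$ is a continuity point, both bounds tend to $\pi\kappa\int_{E_\delta}f\,d\Hh$ as $\delta',\delta''\to\delta$. Monotonicity in $\eps$ and $\eps_{m+1}/\eps_m\to1$ give the full limit $\eps\downarrow0$. As $E_\delta$ is a compact subset of $\D\setminus\{0\}$, the convergence extends to all continuous $f$. This proves the theorem with $c_*=\pi\kappa$.
\end{proof}

\end{document}
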